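\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\Sem}{Sem}
\DeclareMathOperator{\Rea}{Rea}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\transf}{transf}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\Hoh}{\mathrm{H}}
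\newcommand{\id}{\mathrm{id}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\sh}[1]{\mathcal{#1}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\sm}{\setminus}

\begin{document}

\title{Extraordinary Involutions and the Possible Groups of Coarse Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a commutative ring with an involution $\lambda$. An involution of an Azumaya
$R$-algebra extending $\lambda$ has a \emph{coarse type}, which records where on the fixed locus
it is orthogonal and where it is symplectic. The coarse types of ordinary, of semiordinary and of
arbitrary involutions form three nested groups. First and Williams showed that the second can be
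smaller than the third, so that \emph{extraordinary} involutions exist, and that the third need not
contain every choice of signs.

We determine exactly which triples of groups occur in each positive dimension, both for smooth
affine varieties over any algebraically closed field of characteristic different from $2$ and for
noetherian rings containing $\frac12$. In particular, extraordinary involutions first appear in
dimension $2$, where we give an explicit one in every even degree. Unrealizable coarse types first
appear in dimension $3$ over an algebraically closed field, and in dimension $2$ in general.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative ring containing $\frac12$, and let $\lambda$ be an automorphism of $R$ with
$\lambda^2=\id$. A \emph{$\lambda$-involution} of an Azumaya $R$-algebra $A$ is an additive map
$\sigma:A\to A$ that squares to the identity, reverses products and agrees with $\lambda$ on $R$.
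Two algebras with $\lambda$-involution are \emph{locally isomorphic} if they become isomorphic over
a faithfully flat \'etale extension of the fixed ring $R^\lambda$. Following \cite{FW20}, we call
$\sigma$ \emph{ordinary} if $(A,\sigma)$ is locally isomorphic to a matrix algebra with an
involution of the form $a\mapsto m^{-1}\lambda(a^T)m$, and \emph{semiordinary} if it is locally
isomorphic to some Brauer-trivial algebra with $\lambda$-involution. Otherwise $\sigma$ is
\emph{extraordinary}.

Write $X=\Spec R$, and let $Z\subseteq X$ be the fixed locus of $\lambda$. At each point of $Z$, the
involution $\sigma$ is either orthogonal or symplectic. Recording these as $+1$ and $-1$ gives a
locally constant function $c_\sigma\in\Hoh^0(Z;\mu_2)$, the \emph{coarse type} of $\sigma$. Together
with the degree, it determines $(A,\sigma)$ up to local isomorphism \cite[\S5]{FW20}. The coarse
types of ordinary, of semiordinary and of all $\lambda$-involutions form subgroups
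\[
\Ord(X)\subseteq\Sem(X)\subseteq\Rea(X)\subseteq\Hoh^0(Z;\mu_2).
\]
We call $(\Ord(X),\Sem(X),\Rea(X))$ the \emph{profile} of $X$, and the elements of $\Rea(X)$
\emph{realizable}. If the connected components of $Z$ are numbered $1,\dots,N$, then the profile is
a triple of subgroups of $\Gamma_N=\{\pm1\}^N$.

First and Williams asked whether the last two inclusions can be strict
\cite[Problems 6.24, 6.25]{FW20}, and later proved that both can. Their main theorem
\cite[Thm.~8.7]{FW24} produces an extraordinary involution of any even degree $n$, over a smooth
affine variety of dimension at least $5n^2+1\ge21$. They also show that affine quadrics of dimension
at least $3$ carry unrealizable coarse types \cite[Thm.~9.3]{FW24}.

Our first result, Theorem~\ref{th:torus}, is that an extraordinary involution already exists on the
quaternion algebra $(x,y)$ over $\Z[\frac12][x^{\pm1},y^{\pm1}]$, and stays extraordinary under
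every nonzero change of coefficients and on passing to matrices. The example comes from an operation
on coarse types. For $c,c'\in\Hoh^0(Z;\mu_2)$, let $c\wedge c'$ be the function that is $-1$ exactly
where both $c$ and $c'$ are $-1$. If $c$ and $c'$ lie in $\Ord(X)$, then $c\wedge c'$ is realizable,
but it need not lie in $\Sem(X)$.

This suggests asking for all the relations among the three groups. Call a triple $(O,S,T)$ of
subgroups of $\Gamma_N$ \emph{admissible} if
\[
-1\in O\subseteq S\subseteq T\qquad\text{and}\qquad c\wedge c'\in T\ \text{ for all }c,c'\in O,
\]
where $-1$ is the constant function. Our main theorem says that, apart from one constraint in each
of the dimensions $1$ and $2$, there are no other relations.

\begin{theorem}\label{th:main}
Let $d,N\ge1$, and let $(O,S,T)$ be a triple of subgroups of $\Gamma_N$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $k$ be an algebraically closed field of characteristic different from $2$. The triple is
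the profile of a smooth connected affine $k$-variety of dimension $d$ with a $k$-involution if and
only if it is admissible and
\[
S=\Gamma_N\ \text{ when }d=1,\qquad T=\Gamma_N\ \text{ when }d=2.
\]
The variety may be chosen so that it has exactly $N$ fixed points, and so that every element of $T$
is the coarse type of an involution of every even degree.
\item The triple is the profile of a noetherian $\Z[\frac12]$-algebra of Krull dimension $d$ with an
involution if and only if it is admissible and $S=\Gamma_N$ when $d=1$. The algebra may be chosen to
be a regular domain.
\end{enumerate}
\end{theorem}

The low-dimensional constraints are proved without any regularity hypothesis, so we also obtain the
following.

\begin{corollary}\label{co:least}
The least dimension of a noetherian $\Z[\frac12]$-algebra supporting an extraordinary involution is
$2$. The least dimension of one with an unrealizable coarse type is also $2$. Among affine schemes
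of finite type over $k$ with $k$-involution, these least dimensions are $2$ and $3$, respectively.
\end{corollary}

The two-dimensional rings that we use for part (b) are not finitely generated over a field, and we
do not classify the profiles of surfaces over nonclosed fields. Example~\ref{ex:kt} does give a
smooth surface over $k(t)$ with an unrealizable coarse type.

\begin{remark}
There is a parallel theory for manifolds with involution. Hekmati, Murray, Szabo and Vozzo
\cite{HMSV} study the nested groups of ``sign choices'' arising from Real functions, equivariant
line bundles and Real gerbes, and compute them for spheres and tori. Proposition~\ref{pr:describe}
is the algebraic form of that point of view, and Section~\ref{sec:low} is analogous to their
stabilization result and to \cite[Cor.~4.7]{GT}. The sign pattern $(+,+,+,-)$ of
Theorem~\ref{th:torus} appears in Witten's work on orientifolds of the $2$-torus \cite{Wit}. For the
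bearing of extraordinary involutions on involutive Brauer groups, see \cite{BRY}.
\end{remark}

Sections~\ref{sec:units}--\ref{sec:low} contain the explicit example and the necessity of the
conditions in Theorem~\ref{th:main}. Sufficiency needs four constructions, given in
Sections~\ref{sec:curves}--\ref{sec:noeth}. They use hyperelliptic curves, quotients of products of
curves, linear sections of a variety of high dimension, and an infinite tower of affine bundles.

\section{Preliminaries}

\subsection{Conventions}
Throughout, $2$ is invertible on all schemes, cohomology is \'etale, and $k$ is an algebraically
closed field of characteristic different from $2$. Varieties and their involutions are defined over
$k$ unless we say otherwise. Every scheme $X$ with involution $\lambda$ that we consider is affine or
quasiprojective over $k$. It therefore has a good quotient $q:X\to Y=X/C_2$, and we write $Z$ for its
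fixed locus. If $X$ is a smooth variety, then $Z$ is smooth and $\lambda$ acts by $-1$ on its normal
bundle. A function $f$ is \emph{anti-invariant} if $\lambda(f)=-f$. We put
\[
U(X)=\{f\in\Hoh^0(X;\sh O_X^\times):f\lambda(f)=1\}.
\]

If $L$ is a $C_2$-equivariant line bundle, then $\lambda$ acts on its fibres along $Z$ by a function
$\sgn L\in\Hoh^0(Z;\mu_2)$. Two linearizations of one line bundle differ by an element $f\in U(X)$,
and their signs differ by $f|_Z$. We write $\sh O^-$ for the trivial bundle with its linearization
multiplied by $-1$.

Suppose $X$ is a smooth connected variety and $\lambda\ne\id$. By Galois descent, every equivariant
line bundle has a nonzero invariant rational section, so it is $\sh O(D)$ for an invariant divisor
$D$. By taking closures of divisors, we see that equivariant line bundles on a nonempty invariant
open subvariety extend to $X$.

\subsection{The coarse type}
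We use the following results from \cite[\S\S5--6]{FW20}, especially \cite[Thm.~6.19]{FW20}. They are
summarized in \cite[\S\S5, 7]{FW24}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{f:mult} One has $c_{\sigma\otimes\sigma'}=c_\sigma c_{\sigma'}$. The involution
$a\mapsto\lambda(a^T)$ of $\Mat_{m\times m}(\sh O_X)$ has coarse type $1$.
\item\label{f:type} An involution is ordinary (resp.\ semiordinary) if and only if its coarse type
lies in $\Ord(X)$ (resp.\ $\Sem(X)$).
\item\label{f:transf} Let $\transf:\Hoh^2(X;\Gm)=\Hoh^2(Y;q_*\Gm)\to\Hoh^2(Y;\Gm)$ be induced by the
norm $f\mapsto f\lambda(f)$. There is a homomorphism $\Phi:\Hoh^0(Z;\mu_2)\to\Hoh^2(Y;\Gm)$ such that
$c$ is realizable if and only if $\Phi(c)\in\transf(\Br(X))$.
\end{enumerate}

\subsection{Geometric tools}
We also use the following standard theorems.
\begin{enumerate}[label=(G\arabic*)]
\item\label{g:artin} If $\sh F$ is a constructible torsion sheaf on an affine $k$-scheme of finite
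type, then its cohomology vanishes in degrees above the dimension of its support
\cite[Exp.~XIV]{SGA4}.
\item\label{g:purity} The groups $\Hoh^i(-;\Z/2^n)$, $i\le2$, of a smooth variety are unchanged by
removing a closed subset of codimension at least $2$, and by passing to an affine-space bundle
\cite[Exp.~XV, XVI]{SGA4}.
\item\label{g:gabber} For an affine scheme $X$, the group $\Br(X)$ is the torsion subgroup of
$\Hoh^2(X;\Gm)$ \cite{Gab}.
\item\label{g:dejong} A Brauer class of order $2$ over the function field of a $k$-surface has index
$2$ \cite{dJ}.
\item\label{g:bertini} If $V$ is an irreducible variety and $V\to\PP^r$ has image of dimension at
least $2$, then the preimage of a general hyperplane is irreducible \cite[Thm.~6.3]{Jou}.
\end{enumerate}

\section{Coarse types, units and line bundles}\label{sec:units}

A \emph{quaternion algebra} is an Azumaya algebra of degree $2$. Suppose $Q$ is a $C_2$-equivariant
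quaternion algebra on $X$. Composing the action with the canonical involution of $Q$ gives a
$\lambda$-involution, whose coarse type we denote by $c_Q$. Over a field, the canonical involution is
the only symplectic one. Hence $c_Q(z)=-1$ if and only if $C_2$ acts trivially on the fibre of $Q$
at $z$.

\begin{proposition}\label{pr:describe}
Let $X$ be a scheme with involution.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Ord(X)=\{f|_Z:f\in U(X)\}$.
\item $\Sem(X)$ is the group of signs of equivariant line bundles. Each of its elements has the form
$c_Q$.
\item If $(A,\sigma)$ and $(A',\sigma')$ are Brauer-equivalent as algebras, then
$c_\sigma c_{\sigma'}\in\Sem(X)$.
\end{enumerate}
In particular, $\Sem(X)=\Ord(X)$ if $\Pic(X)=0$.
\end{proposition}

\begin{proof}
(i) An ordinary coarse type extends to an element of $U(X)$ by \cite[Prop.~7.2]{FW24}. Conversely,
given $f\in U(X)$, the matrix $m=\left[\begin{smallmatrix}0&1\\f&0\end{smallmatrix}\right]$ satisfies
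$\lambda(m^T)=f^{-1}m$. The involution $a\mapsto m^{-1}\lambda(a^T)m$ is then orthogonal where $f=1$
and symplectic where $f=-1$.

(ii) If $L$ is equivariant, then so is the Brauer-trivial quaternion algebra
$Q=\End(\sh O\oplus(L\otimes\sh O^-))$, and $c_Q=\sgn L$.

Conversely, let $\tau$ be a $\lambda$-involution of $\End(\sh V)$. By Morita theory, $\tau$ is
adjoint to a perfect pairing $b:\sh V\otimes\lambda^*\sh V\to L$ with values in a line bundle, and
$(L,b)$ is unique up to unique isomorphism. Since $\tau^2=\id$, the pairing obtained from
$\lambda^*b$ by switching the factors is also adjoint to $\tau$. It is therefore carried to $b$ by a
unique isomorphism $\lambda^*L\to L$, and uniqueness makes this isomorphism a linearization of $L$.
At $z\in Z$ we have $b_z(w,v)=(\sgn L)(z)\,b_z(v,w)$. Thus $c_\tau=\sgn L$.

(iii) The algebra $A\otimes A'^{\mathrm{op}}$ is Brauer-trivial and carries $\sigma\otimes\sigma'$.
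\end{proof}

\begin{proposition}\label{pr:wedge}
Let $f,g\in U(X)$, and let $(f,g)$ be the quaternion algebra generated by $i,j$ subject to $i^2=f$,
$j^2=g$ and $ij=-ji$. It has a $\lambda$-involution with $\sigma(i)=i^{-1}$ and $\sigma(j)=j^{-1}$,
and $c_\sigma=f|_Z\wedge g|_Z$. Consequently every profile is admissible.
\end{proposition}

\begin{proof}
The elements $i^{-1}$ and $j^{-1}$ anticommute, and their squares are $\lambda(f)$ and $\lambda(g)$.
So $\sigma$ is a well-defined $\lambda$-semilinear anti-automorphism, and clearly $\sigma^2=\id$. Let
$z\in Z$, and put $\epsilon=f(z)$ and $\eta=g(z)$, both equal to $\pm1$. On the fibre at $z$, the map
$\sigma$ multiplies $1,i,j,ij$ by $1,\epsilon,\eta,-\epsilon\eta$, respectively. The symmetric
elements thus have dimension $1$ if $\epsilon=\eta=-1$, and dimension $3$ otherwise. The last
assertion follows from Proposition~\ref{pr:describe}(i), since $-1\in U(X)$.
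\end{proof}

\section{An extraordinary involution over a torus}

\begin{theorem}\label{th:torus}
Let $B$ be a nonzero ring containing $\frac12$, and let $\lambda$ be the $B$-involution of
$R=B[x^{\pm1},y^{\pm1}]$ that inverts $x$ and $y$. The $\lambda$-involution of the quaternion algebra
$A=(x,y)$ that inverts $i$ and $j$ is extraordinary. So is the induced involution of
$\Mat_{m\times m}(A)$, for every $m\ge1$.
\end{theorem}

\begin{proof}
The fixed locus consists of the four sections $(x,y)=(\pm1,\pm1)$. By Proposition~\ref{pr:wedge} and
\ref{f:mult}, all these involutions have the same coarse type $c$, which is $-1$ along $(-1,-1)$ and
$+1$ along the other three sections.

Suppose $c$ is the sign of an equivariant line bundle. After base change to a residue field we may
assume $B$ is a field. Then $\Pic(R)=0$, so $c$ is the restriction of an element of $U(\Spec R)$.
These elements are the monomials $\pm x^ay^b$. The product of the four values of such a monomial is
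$1$, while the product of the four values of $c$ is $-1$. This is a contradiction.
\end{proof}

\begin{remark}
Every sign pattern on the topological $2$-torus comes from a continuous equivariant line bundle
\cite[\S1]{HMSV}. Theorem~\ref{th:torus} therefore cannot be detected by complex realization.
\end{remark}

\section{Constraints in low dimensions}\label{sec:low}

For regular quotients, the next statement is contained in \cite[Cor.~6.23]{FW20}.

\begin{proposition}\label{pr:dim1}
If $X$ is affine and noetherian of dimension at most $1$, then $\Sem(X)=\Hoh^0(Z;\mu_2)$.
\end{proposition}

\begin{proof}
Since $2$ is invertible, $Y$ is also noetherian of dimension at most $1$. Over $V=Y\sm q(Z)$, the map
$q$ is an \'etale double cover, so $\sh O^-$ descends to a line bundle $M$ on $V$. Choose a dense open
subset $V_0\subseteq V$ on which $M$ is trivial. Then $V\sm V_0$ is a finite set of closed points of
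$Y$. Gluing $M$ to the trivial bundle on the complement of this set extends $M$ to a line bundle
$\bar M$ on $Y$.

Given $c\in\Hoh^0(Z;\mu_2)$, put $Z_\pm=c^{-1}(\pm1)$. The equivariant bundles $q^*\bar M$ on
$X\sm Z_-$ and $\sh O^-$ on $X\sm Z_+$ are isomorphic on the overlap $X\sm Z$. They glue to an
equivariant line bundle of sign $c$.
\end{proof}

\begin{proposition}\label{pr:dim2}
If $X$ is an affine $k$-scheme of finite type and dimension at most $2$, with a $k$-involution, then
$\Rea(X)=\Hoh^0(Z;\mu_2)$.
\end{proposition}

\begin{proof}
Let $c\in\Hoh^0(Z;\mu_2)$. The class $\Phi(c)$ is killed by $2$, so it comes from $\Hoh^2(Y;\mu_2)$.
Let $\sh F\subseteq q_*\mu_4$ be the preimage of $\mu_2$ under the norm $q_*\mu_4\to\mu_4$. The map
$\sh F\to\mu_2$ is surjective, because the constant $\sqrt{-1}$ has norm $-1$. Its kernel has
vanishing $\Hoh^3$ by \ref{g:artin}, so $\Hoh^2(Y;\sh F)\to\Hoh^2(Y;\mu_2)$ is surjective. Thus
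$\Phi(c)$ is the transfer of a class coming from $\Hoh^2(Y;q_*\mu_4)=\Hoh^2(X;\mu_4)$. That class lies
in $\Br(X)$ by \ref{g:gabber}, and \ref{f:transf} applies.
\end{proof}

For the surfaces that we shall construct, degree $2$ suffices. The middle step of the proof is the
argument by which \cite[Cor.~4.2.2.4]{Lie} is obtained from \ref{g:dejong} for projective surfaces.

\begin{proposition}\label{pr:quat}
Let $X$ be a smooth connected affine surface with $Z$ finite. Then every element of
$\Hoh^0(Z;\mu_2)$ has the form $c_Q$.
\end{proposition}

\begin{proof}
Put $V=Y\sm q(Z)$, and let $j:V\to Y$ be the inclusion. The action is free on $X\sm Z$, so the
equivariant cohomology of the pair $(X,Z)$ with coefficients in $\mu_2$ is $\Hoh^*(Y;j_!\mu_2)$. This
vanishes in degree $3$ by \ref{g:artin}. Hence
\[
\Hoh^2_{C_2}(X;\mu_2)\longrightarrow\bigoplus_{z\in Z}\Hoh^2(C_2;\mu_2)=\bigoplus_{z\in Z}\Z/2
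\]
is surjective. Given $c$, choose a class $\alpha$ that is nonzero exactly at those $z$ where
$c(z)=1$. By \ref{g:purity}, restriction identifies $\Hoh^2_{C_2}(X;\mu_2)$ with $\Hoh^2(V;\mu_2)$.

We claim that $\alpha$ is the class of a $\PGL_2$-torsor on $V$. By \ref{g:dejong}, a $\mu_2$-gerbe
of class $\alpha$ carries a coherent twisted sheaf of rank $2$. Its double dual $\sh E$ is locally
free, as $V$ is a smooth surface, and $\det\sh E$ is a line bundle on $V$. Since $V$ is quasi-affine,
this line bundle is very ample, so a general section vanishes along a smooth curve $D$. By Tsen's
theorem, the conic bundle $\PP(\sh E)|_D$ has a section, which gives an invertible twisted quotient of
$\sh E|_D$. The kernel $\sh E'$ of the map from $\sh E$ to this quotient is locally free, with
determinant $(\det\sh E)(-D)\cong\sh O$. The quaternion algebra $\End(\sh E')$ therefore has class
$\alpha$.

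Pull this algebra back to $X\sm Z$, and let $Q$ be its direct image on $X$. It is equivariant and
reflexive, hence locally free. The map $Q\otimes Q^{\mathrm{op}}\to\End(Q)$ is an isomorphism in
codimension $1$, hence everywhere, so $Q$ is a quaternion algebra. Its equivariant class is $\alpha$.
At $z\in Z$, this class is the obstruction to lifting the action $C_2\to\PGL_2(k)$ to $\SL_2(k)$,
which vanishes exactly when the action is trivial. Thus $c_Q=c$.
\end{proof}

\section{Curves}\label{sec:curves}

We use a theorem of Anderson and Indik \cite{AI}. Let $C$ be a smooth projective curve of genus at
least $2$ over $\bar\F_p$, embedded in its Jacobian by a base point. Then every point of the Jacobian
of $2$-power order is the $2$-primary component of a point of $C(\bar\F_p)$.

\begin{theorem}\label{th:curves}
For every subgroup $O\subseteq\Gamma_N$ containing $-1$, there is a smooth connected affine curve over
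$k$ with exactly $N$ fixed points and with profile $(O,\Gamma_N,\Gamma_N)$.
\end{theorem}

\begin{proof}
Let $C$ be a hyperelliptic curve $y^2=\prod_{i=1}^{2g+1}(x-e_i)$, with $g\ge2$ and $2g+1\ge N$. Let
$\lambda$ be its hyperelliptic involution, with fixed points $w_1,\dots,w_{2g+1},\infty$. Write
$J=\Jac(C)$ and $\iota(P)=[P-\infty]$, and extend $\iota$ linearly to divisors. Each element of $J[2]$
is $\sum_{i\in I}\iota(w_i)$ for a set $I$ that is unique up to complement. Sending it to the function
on $\{1,\dots,N\}$ that is $-1$ exactly on $I$ defines a surjection
$\theta:J[2]\to\Gamma_N/\{\pm1\}$.

Let $\Sigma$ be a finite invariant set of non-fixed points, and put
$X=C\sm(\Sigma\cup\{\infty\}\cup\{w_i:i>N\})$. We claim that
\begin{equation}\label{eq:curve}
\Ord(X)/\{\pm1\}=\theta\bigl(\langle\iota(\Sigma)\rangle\cap J[2]\bigr).
\end{equation}
An element $f\in U(X)$ has order $0$ at every fixed point of $C$. So $\Div f=E-\lambda E$ with $E$
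supported on $\Sigma$, and $\iota(E)\in J[2]$ because $\iota\lambda=-\iota$. Conversely, let $E$ be
supported on $\Sigma$, with $\iota(E)=\sum_{i\in I}\iota(w_i)$. There is a function $u$ whose divisor
is $E-\sum_{i\in I}w_i$ plus a multiple of $\infty$. The elements of $U(X)$ with divisor $E-\lambda E$
are then $\pm u/\lambda(u)$. As $\lambda$ negates a uniformizer at $w_i$, the value of $u/\lambda(u)$
there is $-1$ exactly when $i\in I$. This proves \eqref{eq:curve}.

Choose $\epsilon_1,\dots,\epsilon_r\in J[2]$ mapping to a basis of $O/\{\pm1\}$. By \eqref{eq:curve}
and Proposition~\ref{pr:dim1}, it is enough to find $C$ and $\Sigma$ with
$\langle\iota(\Sigma)\rangle\cap J[2]=\langle\epsilon_1,\dots,\epsilon_r\rangle$.

In characteristic $p$, take $C$ defined over $\bar\F_p$. Choose $\eta_j$ with $2\eta_j=\epsilon_j$,
and $P_j\in C(\bar\F_p)$ such that $\iota(P_j)$ has $2$-primary component $\eta_j$. The $P_j$ are not
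fixed, since $\eta_j$ has order $4$. Put $\Sigma=\{P_j,\lambda P_j\}_j$. The $2$-primary part of
$\langle\iota(\Sigma)\rangle$ is $\langle\eta_1,\dots,\eta_r\rangle\cong(\Z/4)^r$, whose $2$-torsion is
as required.

In characteristic $0$, start from these data over $\bar\F_3$. Choose integers $m_j>2g-2$ with
$m_j\iota(P_j)=\epsilon_j$. Lift the $e_i$ to a discrete valuation ring in a number field, with residue
field large enough to define the $P_j$. The curve and the classes $\epsilon_j$ then lift. A line bundle
of class $\epsilon_j+m_j\infty$ has no $\Hoh^1$ on the special fibre, so its section with divisor
$m_jP_j$ lifts too. We obtain effective divisors $E_j$ over $\bar\Q\subseteq k$, with
$\iota(E_j)=\epsilon_j$, all of whose points specialize to $P_j$. Let $\Sigma$ be the union of the
supports of the $E_j$ and $\lambda E_j$. Then $\langle\iota(\Sigma)\rangle$ contains the $\epsilon_j$.
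It contains no further $2$-torsion, because specialization is injective on $J[2]$ and carries this
group into $\langle\iota(P_1),\dots,\iota(P_r)\rangle$.
\end{proof}

\section{Surfaces}

To prescribe $\Sem(X)$ for a surface, we must control its Picard group. A very general surface is not
available when $k=\bar\F_p$, so we use a quotient of a product of two curves.

Fix $n\ge1$ and $a_1,\dots,a_n\in k$. Call $t$ \emph{allowed} if the $4n$ elements $\pm a_i$,
$\pm(a_i+t)$ are distinct. For such $t$, let $C_t$ be the smooth projective curve defined by
\[
y_i^4=g_i(x)g_i(-x),\qquad g_i(x)=\frac{x-a_i-t}{x-a_i}\qquad(1\le i\le n).
\]
It is a connected Galois cover of $\PP^1$ with group $K=\mu_4^n$, and it is \'etale over $x=0$. The
involution $\lambda(x,y)=(-x,y)$ commutes with $K$ and fixes the points over $x=0$.

\begin{lemma}\label{le:hom}
One can choose $a_1,\dots,a_n$ and allowed values $s,t$ so that $\Hom(\Jac C_s,\Jac C_t)=0$.
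\end{lemma}

\begin{proof}
Homomorphisms of abelian varieties are unchanged by extensions of algebraically closed fields, and
they inject under good reduction. The curves $C_t$ have good reduction at an odd prime if the
parameters are integral and $t$ remains allowed. So it is enough to treat $k=\bar\F_p$, for $p$ odd.
Choose the $a_i$ and an allowed $s$ in a finite field $\F_q$. The curves $C_t$ form a smooth family
over the open set $B\subseteq\A^1_{\F_q}$ of allowed values.

We first show that the Jacobian has toric reduction at $t=0$. Blow up $\PP^1$ over $\F_q[[t]]$ at the
points $x=\pm a_i$ of the special fibre. The divisor of $\phi_i=g_i(x)g_i(-x)$ then consists of four
sections, each of multiplicity $\pm1$, through smooth points of the special fibre. All $4n$ sections
are disjoint. Normalizing in the cover therefore gives a semistable model. On the strict transform of
the original fibre, every $\phi_i$ equals $1$. On the exceptional curve over $\pm a_i$, the function
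$\phi_i$ has degree $1$ and the other $\phi_j$ equal $1$. So all components of the special fibre of
the model are rational, as required.

Let $\varphi\in\pi_1(B)$ be a Frobenius element of the local Galois group at $t=0$. By
\cite[Exp.~IX]{SGA7}, its eigenvalues on the rational $2$-adic Tate module $V_2\Jac C_t$ are roots of
unity and $q$ times roots of unity. Its eigenvalues on $V_2\Jac C_s$ have complex absolute value
$q^{1/2}$. Hence no eigenvalue of $\varphi$ on the continuous $\pi_1(B)$-representation
\[
V=\Hom(V_2\Jac C_s,\,V_2\Jac C_t)
\]
is a root of unity.

Only finitely many roots of unity have degree at most $\dim V$ over $\Q_2$. Let $M$ be a common
multiple of their orders. The set of $\gamma\in\pi_1(B)$ with $\det(\gamma^M-1\mid V)\neq0$ is open and
stable under conjugation, and it contains $\varphi$. By Chebotarev's theorem, it contains the Frobenius
element of a closed point $t$ of $B$. No positive power of this element fixes a nonzero vector of $V$,
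so $\Hom(\Jac C_s,\Jac C_t)=0$ over $\bar\F_p$.
\end{proof}

Take $C=C_s$ and $C'=C_t$ as in the lemma. Let $\zeta\in K$ act on $C\times C'$ by
$(\zeta,\zeta^{-1})$, and let $\lambda$ act diagonally. The action of $K$ is free outside a finite
set. Let $\bar X$ be the minimal desingularization of $(C\times C')/K$. It is a smooth projective
surface with involution. Fix points $P\in C$ and $P'\in C'$ over $x=0$, and let $z_\zeta\in\bar X$ be
the image of $(P,\zeta P')$. The $z_\zeta$, for $\zeta\in K$, are distinct isolated fixed points.

\begin{proposition}\label{pr:signs}
The functions $\zeta\mapsto(\sgn L)(z_\zeta)$, for equivariant line bundles $L$ on $\bar X$, are
exactly the functions $\pm\chi$ with $\chi\in\Hom(K,\{\pm1\})$.
\end{proposition}

\begin{proof}
Pull $L$ back to the locus in $C\times C'$ where $K$ acts freely, and extend it across the remaining
points. By Lemma~\ref{le:hom}, the resulting $K\times C_2$-equivariant bundle has the form
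$M\boxtimes M'$, and the isomorphism classes of $M$ and $M'$ are invariant under $K\times C_2$. On a
connected projective variety over $k$, a $\lambda$-invariant line bundle has exactly two
$C_2$-linearizations, and they differ by $\sh O^-$. So we may linearize $M$ and $M'$ in such a way
that $M\boxtimes M'$ has the given $C_2$-action.

For $\zeta\in K$, the $C_2$-equivariant bundle $\zeta^*M'$ is isomorphic to exactly one of $M'$ and
$M'\otimes\sh O^-$. Put $\chi(\zeta)=1$ in the first case and $\chi(\zeta)=-1$ in the second. Then
$\chi$ is a homomorphism, and
\[
(\sgn L)(z_\zeta)=(\sgn M)(P)\,(\sgn M')(\zeta P')=(\sgn M)(P)\,(\sgn M')(P')\,\chi(\zeta).
\]

For the converse, the function $u_i=y_i^2/g_i(x)$ on $C$ satisfies $u_i\lambda(u_i)=1$ and
$\zeta^*u_i=\zeta_i^2u_i$. Let $u_i'$ be the corresponding function on $C'$. The product $f_i=u_iu_i'$
is $K$-invariant, so it is a rational function on $\bar X$. It is a unit at each $z_\zeta$, with value
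$u_i(P)u_i'(P')\zeta_i^2$. It defines a linearization of the trivial bundle on the open set where it
is a unit, and this equivariant bundle extends to $\bar X$. Finally, the characters
$\zeta\mapsto\zeta_i^2$ generate $\Hom(K,\{\pm1\})$.
\end{proof}

\begin{theorem}\label{th:surfaces}
For all subgroups $O\subseteq S\subseteq\Gamma_N$ containing $-1$, there is a smooth connected affine
surface over $k$ with exactly $N$ fixed points and with profile $(O,S,\Gamma_N)$.
\end{theorem}

\begin{proof}
Choose generators $s_1,\dots,s_n$ of $S$, with repetitions if necessary, so that $2^n\ge N$. For each
$j\le N$, there are $2^n$ elements $\zeta\in K$ with $\zeta_i^2=s_i(j)$ for all $i$. We can therefore
choose one for each $j$ so that the $N$ choices are distinct. Let $Z\subseteq\bar X$ consist of the
corresponding points $z_\zeta$. By Proposition~\ref{pr:signs} and the extension of equivariant line
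bundles, any invariant open $X\subseteq\bar X$ with fixed locus $Z$ has $\Sem(X)=S$.

Let $\Sigma$ be the finite set of isolated fixed points of $\bar X$ outside $Z$. Embed $\bar X/C_2$ in
a projective space, and take a general hypersurface of large degree through $q(\Sigma)$. Its preimage
in $\bar X$ is ample and misses $Z$. It is irreducible by \ref{g:bertini}, applied to $\bar X\sm\Sigma$.
Let $D_0$ be the union of this curve and the fixed curves of $\bar X$. Each irreducible component of
$D_0$ is invariant.

Let $o_1,\dots,o_a$ generate $O$. Choose equivariant line bundles $L_i$ on $\bar X$ with sign $o_i$ on
$Z$. Twisting by the pullback of a sufficiently ample bundle on $\bar X/C_2$ does not change signs, so
we may assume the $L_i$ are very ample. Take general sections $h_i$ of $L_i$. Their divisors $D_i$ are
prime and miss $Z$, and the $2a$ curves $D_i$, $\lambda D_i$ are distinct and not contained in $D_0$.
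Put
\[
X=\bar X\sm\Bigl(D_0\cup\bigcup_i(D_i\cup\lambda D_i)\Bigr).
\]
This is a smooth affine surface with fixed locus $Z$.

The functions $\lambda(h_i)/h_i$ lie in $U(X)$ and restrict to $o_i$. Any $f\in U(X)$ has order $0$
along the components of $D_0$, and opposite orders along $D_i$ and $\lambda D_i$. So $f$ is, up to
sign, a product of powers of the $\lambda(h_i)/h_i$. Hence $\Ord(X)=O$. Lastly, $\Rea(X)=\Gamma_N$ by
Proposition~\ref{pr:dim2}.
\end{proof}

\section{Dimension three and above}

Call an equivariant morphism of smooth varieties an \emph{approximation} if it induces isomorphisms
on $\Hoh^i(-;\Z/2^n)$ for all $i\le2$ and all $n$. We build a variety $W$ from three kinds of factor,
one for each group of the profile. We then approximate $W$ by a variety having the required dimension
and fixed points.

\subsection{Three building blocks}
The first is $W_1=\Gm$, with coordinate $x$ and $\lambda(x)=x^{-1}$. The unit $x\in U(W_1)$ takes both
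signs on the fixed locus.

The second is the complement $W_2$ of the diagonal in $\PP^1\times\PP^1$, where $\lambda$ negates both
coordinates. It is affine, and the first projection makes it an $\A^1$-bundle over $\PP^1$. The pullback
$M$ of $\sh O(1)$ has a linearization with opposite signs at the fixed points $(0,\infty)$ and
$(\infty,0)$. We have $\Hoh^1(W_2;\mu_{2^n})=0$ and $\Hoh^2(W_2;\mu_{2^n})=(\Z/2^n)\,c_1(M)$.

The third is the variety $W_3$ of symmetric $3\times3$ matrices of determinant $1$, with
$\lambda(m)=m^{-1}$. It replaces the variety of \cite[\S8]{FW24}, which has similar properties.

\begin{lemma}
There is an equivariant quaternion algebra $Q$ on $W_3$ such that $c_Q$ takes both values. For all
$n\ge1$, we have $\Hoh^1(W_3;\mu_{2^n})=0$ and $\Hoh^2(W_3;\mu_{2^n})\cong\Z/2$. The latter group is
generated by the image of the class $[Q]\in\Hoh^2(W_3;\mu_2)$.
\end{lemma}

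\begin{proof}
The map $\SL_3\to W_3$, $g\mapsto g^Tg$, is a torsor under $\mathrm{SO}_3\cong\PGL_2$ acting on the
left. The involution $g\mapsto g^{-T}$ commutes with this action and covers $\lambda$. So the
associated quaternion algebra $Q$ is equivariant. The action on the fibre of $Q$ is trivial at the
identity matrix. It is nontrivial at $m=\diag(1,-1,-1)$, where $g=\diag(1,\sqrt{-1},-\sqrt{-1})$ is
sent to $mg$.

The group $\SL_3$ has only constant units and trivial Picard group, and $\PGL_2$ has no nontrivial
characters. So $W_3$ also has only constant units and trivial Picard group. By
Proposition~\ref{pr:describe}, $\Sem(W_3)=\{\pm1\}$, and hence $Q$ is not Brauer-trivial.

The groups $\Hoh^1(\SL_3;\mu_{2^n})$ and $\Hoh^2(\SL_3;\mu_{2^n})$ vanish, and $\PGL_2$ is connected.
The Leray spectral sequence of the torsor now gives $\Hoh^1(W_3;\mu_{2^n})=0$ and
$\Hoh^2(W_3;\mu_{2^n})\cong\Hoh^1(\PGL_2;\mu_{2^n})\cong\Z/2$. The image of $[Q]$ is nonzero because it
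is nonzero in the Brauer group.
\end{proof}

Put $W=W_1^a\times W_2^b\times W_3^e$. Let $x_i$, $M_j$ and $Q_l$ be the units, line bundles and
algebras pulled back from the factors. By the K\"unneth formula, $\Hoh^1(W;\mu_2)$ has the Kummer
classes $(x_i)$ as a basis, and
\begin{equation}\label{eq:H2}
\Hoh^2(W;\mu_{2^n})=\bigoplus_j(\Z/2^n)\,c_1(M_j)\ \oplus\
\bigoplus_{i<i'}(\Z/2^n)(-1)\,(x_i)\cup(x_{i'})\ \oplus\ \bigoplus_l(\Z/2)\,[Q_l].
\end{equation}
Here $(-1)$ denotes a Tate twist.

\begin{proposition}\label{pr:profile}
Let $X$ be a smooth connected affine variety with an approximation $X\to W$. Denote pullbacks to $X$
by the same letters. Then
\begin{align*}
\Ord(X)&=\langle-1,\ x_i|_Z\rangle,\\
\Sem(X)&=\langle\Ord(X),\ \sgn M_j\rangle,\\
\Rea(X)&=\langle\Sem(X),\ x_i|_Z\wedge x_{i'}|_Z,\ c_{Q_l}\rangle.
\end{align*}
\end{proposition}

\begin{proof}
In each line, the right side is contained in the left by Section~\ref{sec:units}. We prove the other
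inclusions in turn.

The $(x_i)$ form a basis of $\Hoh^1(X;\mu_2)$. By the Kummer sequence, $\Pic(X)[2]=0$, and the $x_i$
generate the units of $X$ modulo squares. The group of units modulo $k^\times$ is finitely generated,
so the $x_i$ generate a subgroup of odd index in it. Each $f\in U(X)$ therefore has an odd power of
the form $\gamma\prod x_i^{m_i}$ with $\gamma\in k^\times$, and taking norms gives $\gamma=\pm1$. This
proves the first equality.

Let $L$ be an equivariant line bundle on $X$. In the inverse limit over $n$, the last summand of
\eqref{eq:H2} disappears, because squaring kills $\mu_2$. Thus
\[
\Hoh^2(X;\Z_2(1))=\bigoplus_j\Z_2\,c_1(M_j)\ \oplus\ \bigoplus_{i<i'}\Z_2(-1).
\]
The morphism $X\to W$ and the bundle $L$ are defined over a finitely generated subfield of $k$. The
absolute Galois group of this subfield fixes $c_1(L)$, and it acts on $\Z_2(-1)$ by a nontrivial
character. Hence $c_1(L)$ lies in the first summand. Reducing modulo $2$ and using the Kummer sequence,
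we get $L\cong M\otimes L_0^{\otimes2}$ as line bundles, where $M$ is a tensor product of some of the
$M_j$.

The classes of $L$ and $M$ are $\lambda$-invariant and $\Pic(X)[2]=0$, so $L_0\cong\lambda^*L_0$.
Therefore $L\cong M\otimes(L_0\otimes\lambda^*L_0)$. The last factor has a linearization of sign $1$,
given by switching. So $\sgn L$ and $\sgn M$ differ by an element of $\Ord(X)$, which proves the second
equality.

Let $(A,\sigma)$ be an algebra with $\lambda$-involution. Passing to an odd tensor power does not
change $c_\sigma$, so we may assume that the Brauer class $[A]$ has order a power of $2$. It then comes
from some $\Hoh^2(X;\mu_{2^n})$. Each summand of \eqref{eq:H2} is fixed pointwise by $\lambda$, so
$\lambda^*[A]=[A]$. On the other hand, $\sigma$ shows that $\lambda^*[A]=-[A]$. So $2[A]=0$, and $[A]$
comes from $\Hoh^2(X;\mu_2)$. By \eqref{eq:H2} with $n=1$, the algebra $A$ is Brauer-equivalent to a
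tensor product of algebras $(x_i,x_{i'})$ and $Q_l$. Propositions~\ref{pr:describe}(iii)
and~\ref{pr:wedge} give the third equality.
\end{proof}

\subsection{Prescribing the fixed points and the dimension}

\begin{lemma}\label{le:fixed}
Let $W$ be a smooth connected affine variety with involution, and let $w_1,\dots,w_N$ be fixed
$k$-points, not necessarily distinct. There are approximations $X\to W$, with $X$ smooth, connected,
affine and of arbitrarily large dimension, such that $X$ has exactly $N$ fixed points and these map to
$w_1,\dots,w_N$.
\end{lemma}

\begin{proof}
Let $V_1$ be the product of the tangent bundle of $W$ with $\A^1$, with the involution
$(w,\xi,s)\mapsto(\lambda w,-d\lambda(\xi),s)$. Its fixed locus $Z_1$ is smooth of pure dimension
$r=\dim W+1$. Choose distinct points $p_j\in Z_1$ over the $w_j$.

Every function on $Z_1$ extends to an invariant function on $V_1$. So there are invariant functions
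$g_1,\dots,g_r$ that vanish at each $p_j$ and restrict to local coordinates on $Z_1$ there. Inside
their common zero locus, let $E$ be the set of points at which the $dg_i$ are dependent, together with
the fixed points other than the $p_j$. This is a closed invariant set that contains no $p_j$. Choose an
invariant function $h$ that vanishes on $E$ and equals $1$ at each $p_j$.

Let $V_2=V_1\times\A^1$, with a new invariant coordinate $t$, and put $g_0=ht-1$. The differentials of
$g_0,\dots,g_r$ are independent along the common zero locus of these functions, and the fixed points
in that locus are exactly the $(p_j,1)$. For $m\ge2$, define
\[
X=\bigl\{(p,u,v_0,\dots,v_r)\in V_2\times(\A^m)^{r+2}:\ g_i(p)=u\cdot v_i\ \text{ for }0\le i\le r\bigr\},
\]
where $\lambda$ negates $u$ and the $v_i$. The fixed points of $X$ are the $(p_j,1,0,\dots,0)$.

The defining equations have independent differentials everywhere on $X$: use the $v_i$ where $u\ne0$,
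and the $g_i$ where $u=0$. So $X$ is smooth, and a dimension count shows that the locus $u=0$ has
codimension $m$. Its complement is an affine-space bundle over $V_2\times(\A^m\sm\{0\})$. By
\ref{g:purity}, the map $X\to W$ is an approximation. In particular $X$ is connected, and
$\dim X\ge m$.
\end{proof}

The cohomological part of the next lemma is the weak Lefschetz theorem for general hyperplanes, due to
Deligne and Beilinson; see \cite[Appendix]{Kat} and \cite{Bei}. We recall its proof in the form we need.

\begin{lemma}\label{le:lefschetz}
Let $X$ be a smooth connected affine variety of dimension $d\ge4$, with $Z$ finite. There is an
anti-invariant function whose zero scheme $X'$ is smooth of dimension $d-1$ and contains $Z$, and such
that $X'\to X$ is an approximation.
\end{lemma}

\begin{proof}
Write $X=\Spec R$. Let $y_i$ generate the $R^\lambda$-module of anti-invariant functions, and let $s_j$
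generate the $k$-algebra $R^\lambda$. Let $F$ be the $k$-span of the $y_i$ and the $y_is_j$. The
elements of $F$ generate the ideal of $Z$. On $V=X\sm Z$ they define a morphism $\phi:V\to\PP^r$, which
is the \'etale quotient map followed by an immersion. A general $f\in F$ has a smooth zero scheme on
$V$, by Bertini's theorem, and has nonzero differential at each point of $Z$.

Put $\sh K=R\phi_*(\Z/2)$. By generic base change \cite[Th.~finitude, 1.9]{SGA45}, the formation of
$\sh K$ commutes with restriction to a general hyperplane $H$. Hence
\[
\Hoh^i(V,\phi^{-1}H;\Z/2)\cong\Hoh^i_c(\PP^r\sm H;\sh K).
\]
This group is dual to $\Hoh^{2d-i}(\PP^r\sm H;R\phi_!(\Z/2))$. As $\phi$ is quasi-finite,
$R\phi_!(\Z/2)$ is a single constructible sheaf, with support of dimension $d$. By \ref{g:artin}, the
group vanishes for $i<d$, and in particular for $i\le3$.

By induction on $n$, the same relative groups vanish with coefficients $\Z/2^n$. So $\phi^{-1}H\to V$
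is an approximation. Restoring the points of $Z$ changes nothing, by \ref{g:purity}.
\end{proof}

\begin{theorem}\label{th:high}
Let $(O,S,T)$ be admissible, and let $d\ge3$. There is a smooth connected affine variety over $k$ of
dimension $d$ with exactly $N$ fixed points and with profile $(O,S,T)$, on which every element of $T$
has the form $c_Q$.
\end{theorem}

\begin{proof}
List the elements of $O$, $S$ and $T$ as $o_1,\dots,o_a$, as $s_1,\dots,s_b$ and as $t_1,\dots,t_e$,
and form $W=W_1^a\times W_2^b\times W_3^e$. Each building block exhibits both signs. So for each
$\nu\le N$ we can choose a fixed point $w_\nu\in W$, one coordinate at a time, with
\[
x_i(w_\nu)=o_i(\nu),\qquad(\sgn M_j)(w_\nu)=s_j(\nu),\qquad c_{Q_l}(w_\nu)=t_l(\nu)
\]
for all $i,j,l$. Apply Lemma~\ref{le:fixed}, and then Lemma~\ref{le:lefschetz} repeatedly. We obtain an
approximation $X\to W$ of dimension $d$ whose $N$ fixed points map to the $w_\nu$. By
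Proposition~\ref{pr:profile}, $\Ord(X)=O$ and $\Sem(X)=S$, while $\Rea(X)$ is generated by $T$ and the
elements $o_i\wedge o_{i'}$. These lie in $T$ by admissibility.
\end{proof}

\section{Unrealizable coarse types in dimension two}\label{sec:noeth}

Proposition~\ref{pr:dim2} has no counterpart for general two-dimensional rings. To show this, we lower
the dimension of a ring by making its ideals of large height generate the unit ideal in an extension.
The idea goes back to Claborn's construction of Dedekind domains \cite{Cla}. Here the extensions are
Jouanolou's affine bundles, which preserve cohomology.

Given a ring $R$ with involution and a tuple $a=(a_1,\dots,a_r)$ of invariant elements, put
\[
R\langle a\rangle=R[t_1,\dots,t_r]\big/\bigl(1-\textstyle\sum_ia_it_i\bigr),\qquad\lambda(t_i)=t_i.
\]
Its spectrum is an affine-space bundle over $\Spec R\sm V(a)$, and its fixed locus is the preimage of
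that of $\Spec R$. If $R$ is noetherian, then every invariant closed subset of $\Spec R$ has the form
$V(a)$.

\begin{theorem}\label{th:noeth}
Every admissible triple is the profile of a regular noetherian $\bar\Q$-algebra that is a domain of
dimension $2$.
\end{theorem}

\begin{proof}
Take $k=\bar\Q$. Let $X\to W$ be the threefold constructed in Theorem~\ref{th:high}, with fixed points
$z_1,\dots,z_N$. Let $F$ be a space of anti-invariant functions on $X$ as in the proof of
Lemma~\ref{le:lefschetz}, regarded as an affine space with trivial action. Consider the irreducible
hypersurface
\[
\sh X=\{(p,f)\in X\times F:f(p)=0\}.
\]
Its fixed locus is the union of the $\{z_j\}\times F$, each of codimension $2$. The complement of the
fixed locus is a vector bundle over $X\sm Z$. The singular locus of $\sh X$ consists of the pairs
$(z_j,f)$ with $df(z_j)=0$. Write it as $V(a)$, and put $R_0=\sh O(\sh X)\langle a\rangle$. Then
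$\Spec R_0$ is smooth and connected, and its fixed locus has $N$ components, each irreducible of
codimension $2$. By \ref{g:purity}, $\Spec R_0\to W$ is an approximation.

Now form a tower $R_0\subseteq R_1\subseteq\cdots$, where $R_{n+1}=R_n\langle a\rangle$ for a tuple $a$
with $V(a)$ of codimension at least $3$. The rings are countable, and codimension does not drop under
flat pullback. We can therefore arrange that every such tuple, in every $R_n$, generates the unit ideal
at some later stage. Each $\Spec R_n$ approximates $W$ and has $N$ fixed components, irreducible of
codimension $2$. By Proposition~\ref{pr:profile}, all of them have the profile of $X$.

Let $R=\bigcup_nR_n$, which is a domain. The prime ideals of the $N$ fixed components in $R_0$ extend
to pairwise comaximal primes of $R$, and these define the fixed locus of $\Spec R$. Any unit,
equivariant line bundle or Azumaya algebra with involution over $R$ is defined over some $R_n$. So $R$
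has the same profile.

Let $\p$ be a prime of $R$, and put $\p_n=\p\cap R_n$. If $\hgt\p_n\ge3$, write
$V(\p_n)\cup\lambda V(\p_n)=V(a)$. Then $a$ lies in $\p$ and generates the unit ideal of $R$, which is
absurd. So $\hgt\p_n\le2$ for all $n$. The ideal $\p_nR_{n+1}$ is a prime of the same height as $\p_n$,
and it is contained in $\p_{n+1}$. The heights therefore stabilize, and $\p=\p_nR$ for large $n$.

Thus every prime of $R$ is finitely generated, and $R$ is noetherian by Cohen's theorem. For large $n$,
the map $(R_n)_{\p_n}\to R_\p$ is flat and local, and its closed fibre is a field. So $R_\p$ is regular
of dimension $\hgt\p_n\le2$. The fixed components give primes of height exactly $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} and Corollary~\ref{co:least}]
The conditions in the theorem are necessary by Propositions~\ref{pr:wedge}, \ref{pr:dim1}
and~\ref{pr:dim2}. In (a), they are sufficient by Theorems~\ref{th:curves}, \ref{th:surfaces}
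and~\ref{th:high}. Every element of $T$ is realized in degree $2$, by Proposition~\ref{pr:describe}(ii)
if $d=1$, by Proposition~\ref{pr:quat} if $d=2$, and by Theorem~\ref{th:high} if $d\ge3$. Passing to
matrices gives every even degree. Sufficiency in (b) follows from (a) when $d\ne2$, and from
Theorem~\ref{th:noeth} when $d=2$.

In the corollary, the lower bounds are Propositions~\ref{pr:dim1} and~\ref{pr:dim2}. For extraordinary
involutions, they are attained by Theorem~\ref{th:torus}. For unrealizable coarse types, apply
Theorems~\ref{th:high} and~\ref{th:noeth} with $N=2$ and $O=S=T=\{\pm1\}$.
\end{proof}

\begin{example}\label{ex:kt}
A smooth surface over a nonclosed field can also have an unrealizable coarse type. Let $X$ be the
surface over $k(t)$ given by
\[
x^2=1+uv+tu^2+v^6,\qquad\lambda(x,u,v)=(x,-u,-v).
\]
The Jacobian criterion shows that $X$ is smooth. Its fixed points are $(\pm1,0,0)$. We claim that the
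two nonconstant coarse types are not realizable.

The same equation defines a smooth threefold $\sh X$ over $k$, of which $X$ is the generic fibre over
the $t$-line. The function $u$ is prime on $\sh X$, since $1+v^6$ is not a square, and the locus
$u\neq0$ is $\Gm\times\A^2$. So $\Pic(\sh X)=0$, the units of $\sh X$ are constant, and $\Br(\sh X)[2]=0$.

Each closed fibre $\sh X_\tau$ has an equation $\xi\eta=P(w)$ in suitable coordinates, with $P$ not a
square. For $\tau=0$ it is $v(u+v^5)=x^2-1$. For $\tau\ne0$, completing the square in $u$ gives
$P(v)=1-v^2/(4\tau)+v^6$; a square root of this would be an odd cubic with nonzero constant term. In
particular the fibres are integral. It follows that $\Pic(X)=0$ and that the units of $X$ are
$k(t)^\times$, so $\Sem(X)=\{\pm1\}$.

The open subset $\xi\ne0$ of $\sh X_\tau$ is $\Gm\times\A^1$, whose only nontrivial \'etale double cover
is given by $\sqrt\xi$. This cover ramifies along the line $\xi=0$, $w=w_0$, for any root $w_0$ of $P$
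of odd multiplicity. So the smooth locus of $\sh X_\tau$ has $\Hoh^1(-;\Z/2)=0$. A class in $\Br(X)[2]$
therefore has trivial residue along every fibre. By purity \cite[\S3.7]{CTS}, it extends to $\sh X$, and
hence is zero.

Thus every Azumaya algebra on $X$ has a Brauer-trivial odd tensor power. By \ref{f:mult}, this gives
$\Rea(X)=\Sem(X)=\{\pm1\}$.
\end{example}

\end{document}
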